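\documentclass[a4paper,10pt]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dx}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\modulus}[1]{\left\lvert #1 \right\rvert}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{examples}[definition]{Examples}
\newtheorem*{remark_no_number}{Remark}

\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
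\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title{Almost everywhere divergence of Hecke averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	The Hecke averages $T_nf$ of a function on the modular surface tend to the mean value of $f$, everywhere if $f$ is bounded and continuous, and in norm at a polynomial rate if $f \in L^2$. We show that almost everywhere convergence nevertheless fails for bounded measurable functions. In fact, given any set $\calN$ of integers with $\sum_{n \in \calN} 1/n = \infty$, there is an open set of arbitrarily small measure which, for every point $x$, contains the entire $n$-th Hecke orbit of $x$ for infinitely many $n \in \calN$.

	The same holds on the space of planar lattices and for the Hecke operators of Lubotzky, Phillips and Sarnak on the sphere. On the sphere we also prove converse results: (i) for each $q \in [1,\infty]$ we determine the sets of primes $p \equiv 1 \bmod 4$ along which $T_pf$ converges almost everywhere for all $f \in L^q$; (ii) for $2 \le q < \infty$ the maximal operator over these primes up to $t$ has norm of order $(\log\log t)^{1/q}$ on $L^q$; (iii) for $f \in L^2$ the number of exceptional primes up to $t$ is $o(\log\log t)$ on average, and this is optimal.
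\end{abstract}

\maketitle

\section{Introduction}

Let $X = \PSL_2(\bbZ)\backslash\bbH$ be the modular surface and let $\mu$ be its hyperbolic area, normalised to have mass $1$. The $n$-th \emph{Hecke orbit} $H_n(z) \subseteq X$ of a point $z$ consists of the points $(az+b)/d$, where $a,b,d$ are integers with $ad = n$ and $0 \le b < d$. The number of these triples is the sum $\sigma(n)$ of the divisors of $n$, and the $n$-th \emph{Hecke average} of a function $f$ on $X$ is
\begin{align*}
	T_nf(z) = \frac{1}{\sigma(n)} \sum_{ad = n} \; \sum_{0 \le b < d} f\Big(\frac{az+b}{d}\Big).
\end{align*}
Hecke orbits equidistribute as $n \to \infty$. The corresponding pointwise ergodic theorem would say that $T_nf \to \int f \dx\mu$ almost everywhere for all $f \in L^2$, or at least for all $f \in L^\infty$. Our main result shows that there is no such theorem.

\begin{theorem} \label{thm:intro}
	Let $\calN \subseteq \bbN$ satisfy $\sum_{n \in \calN} 1/n = \infty$, and let $\varepsilon > 0$. There is an open set $U \subseteq X$ with $\mu(U) < \varepsilon$ such that every $x \in X$ satisfies $H_n(x) \subseteq U$ for infinitely many $n \in \calN$.
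\end{theorem}

Thus $T_n\one_U(x) = 1$ infinitely often at every point, although $\one_U$ has a small integral. The theorem applies to $\calN = \bbN$, to every set of positive upper density, and to the primes. It is contained in Theorem~\ref{thm:main}, which covers other spaces as well. One of them is the sphere, and there the divergence of $\sum 1/p$ turns out to be the exact condition for failure along a set of primes (Theorem~\ref{thm:primes}).

\subsection*{Background and earlier work}

For bounded continuous $f$ one has $T_nf(x) \to \int f \dx\mu$ at every point; see Clozel, Oh and Ullmo \cite{COU2001}, who treat far more general groups. Behind this lies a spectral gap. The bound of Kim and Sarnak \cite{KimSarnak2003} towards the Ramanujan--Petersson conjecture gives
\begin{align} \label{eq:kim-sarnak}
	\Big\lVert T_nf - \int f \dx\mu \Big\rVert_2 \le \tau(n)\, n^{-25/64} \norm{f}_2 \qquad (f \in L^2),
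\end{align}
where $\tau(n)$ is the number of divisors of $n$. The conjecture predicts the exponent $1/2$. For their Hecke operators on the sphere, Lubotzky, Phillips and Sarnak \cite{LPS1986, LPS1987} obtained the exponent $1/2$ from Deligne's theorem.

Such bounds yield almost everywhere convergence along every sequence on which they are square summable, for instance along the powers of a fixed prime. Spectral arguments of this kind underlie many pointwise ergodic theorems for non-amenable groups; see the surveys \cite{Nevo2006, GorodnikNevo2015}. For the full sequence of Hecke operators they are inconclusive. Even along the primes and with the exponent $1/2$, they lead to the barely divergent series $\sum 1/p$. We know of no earlier result which decides whether this is a defect of the method. Theorem~\ref{thm:intro} shows that it is not.

The closest precedents concern the circle. Rudin \cite{Rudin1964} constructed a bounded function whose Riemann sums $\frac1n \sum_{b<n} f(x + b/n)$ diverge almost everywhere (see \cite{Karagulyan2008} for later developments), and Marstrand \cite{Marstrand1970} disproved Khinchin's conjecture on the equidistribution of $(nx)$ in measurable sets.

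\begin{remark_no_number}
	Both of these theorems can be deduced from Bourgain's entropy criterion \cite{Bourgain1988}, which infers divergence from the existence of orbits with large covering numbers in $L^2$. That criterion says nothing here. By~\eqref{eq:kim-sarnak} the operators $T_n$ converge in operator norm, so at each scale the covering numbers of the sets $\{T_nf : n \in \bbN\}$ are bounded uniformly for $\norm{f}_2 \le 1$.
\end{remark_no_number}

\subsection*{Methods, further results and outline}

The proof is elementary. Like Rudin, we work with one large integer $N$ and its cofactors $N/n$. The orbit $H_N(c)$ of a point $c$ contains the whole of $H_n(x)$ whenever $x \in H_{N/n}(c)$. For a single $n$ the number of such points $x$ is about $\modulus{H_N(c)}/n$, in agreement with the Ramanujan bound. However, the one set $H_N(c)$ serves all divisors $n$ of $N$ at once, so it captures an orbit of about $\modulus{H_N(c)} \sum 1/n$ points.

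To turn this finite configuration into a measurable set we choose the centres $c$ at random. This step is in the spirit of the random translations in Stein's maximal principle \cite{Stein1961}. Instead of translations we use independent labels on the cells of a fine partition, a device familiar from work on weak containment \cite{AbertWeiss2013}.

Section~\ref{section:systems} introduces the setting and the random selection. Section~\ref{section:divergence} contains the proof of Theorem~\ref{thm:intro}. In Section~\ref{section:primes} we characterise convergence along sets of primes, and in Section~\ref{section:quantitative} we estimate the maximal operator and the number of exceptional indices. Section~\ref{section:concluding} treats functions with a little smoothness and states what remains open. The appendix checks our axioms in the examples.

\subsection*{Preliminaries}

The letter $p$ always denotes a prime. For $\calF \subseteq \bbN$ we put
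\begin{align*}
	s(\calF) := \sum_{n \in \calF} \frac1n.
\end{align*}
We use Dedekind's function $\psi(n) := n \prod_{p \mid n}(1 + 1/p)$. It satisfies
\begin{align} \label{eq:sigma-psi}
	\sigma(n) = \sum_{d^2 \mid n} \psi(n/d^2) \le \psi(n) \sum_{d \ge 1} d^{-2} \le 2\psi(n);
\end{align}
the identity is checked on prime powers, and the first inequality holds because $\psi(m)/m \le \psi(n)/n$ for $m \mid n$.

We also need Chernoff's inequality in the following form: if $Z$ is a sum of independent $\{0,1\}$-valued random variables whose expectation is at least $a > 0$, then $Z \le a/2$ has probability at most $e^{-a/8}$.

\section{Hecke systems} \label{section:systems}

\subsection{Definition and examples}

Let $Y$ be a connected Riemannian manifold, let $G$ be a group of isometries of $Y$, and let $\Gamma \le G$ be a countable subgroup which acts properly discontinuously. Assume that $X := \Gamma\backslash Y$ has finite volume. We equip $X$ with the quotient metric and the normalised volume $\mu$. By a \emph{coset} we mean a set $\Gamma g$ with $g \in G$.

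\begin{definition} \label{def:system}
	Let $\bbM \subseteq \bbN$ be closed under multiplication. A \emph{Hecke system} on $X$ is a family of sets $P_n \subseteq M_n \subseteq G$, $n \in \bbM$, each invariant under left and right multiplication by $\Gamma$, such that:
	\begin{enumerate}[\upshape (H1)]
		\item $M_n^{-1} = M_n$ and $M_mM_n \subseteq M_{mn}$ for all $m,n \in \bbM$;
		\item $M_n$ consists of $\sigma(n)$ cosets and $P_n$ consists of $\psi(n)$ cosets;
		\item the sets $P_n$ are pairwise disjoint.
	\end{enumerate}
	For $x = \Gamma y$ we set $H_n(x) := \{\Gamma gy : g \in M_n\}$ and $P_n(x) := \{\Gamma gy : g \in P_n\}$, and
	\begin{align*}
		T_nf(x) := \frac{1}{\sigma(n)} \sum_{\Gamma g \subseteq M_n} f(\Gamma gy).
	\end{align*}
	For $A \subseteq X$ we write $H_n(A) := \bigcup_{x \in A} H_n(x)$.
\end{definition}

\begin{examples} \label{ex:systems}
	The following are Hecke systems; see Appendix~\ref{section:appendix}.
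	\begin{enumerate}[\upshape (a)]
		\item \emph{The modular surface.} Take $Y = \bbH$, $G = \PSL_2(\bbR)$, $\Gamma = \PSL_2(\bbZ)$ and $\bbM = \bbN$. Let $M_n$ consist of the elements $\pm A/\sqrt{n}$, where $A$ is an integer matrix of determinant $n$, and let $P_n$ consist of those for which the entries of $A$ have no common factor. This gives the operators from the introduction.

		\item \emph{The space of unimodular lattices in the plane.} Take the same data, but let $Y = G$ with a left invariant metric.

		\item \emph{The sphere.} Take $X = Y = S^2$, $G = \SO(3)$, $\Gamma = \{1\}$ and $\bbM = \{n : n \equiv 1 \bmod 4\}$. Identify $\bbR^3$ with the pure quaternions. Let $M_n$ consist of the rotations $v \mapsto \alpha v \alpha^{-1}$, where $\alpha = a + bi + cj + dk$ has integer coefficients, $a$ is odd and $a^2+b^2+c^2+d^2 = n$. Let $P_n$ consist of those for which $a,b,c,d$ have no common factor.
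	\end{enumerate}
\end{examples}

\begin{proposition} \label{prop:basic}
	Every Hecke system has the following properties.
	\begin{enumerate}[\upshape (a)]
		\item We have $x' \in H_n(x)$ if and only if $x \in H_n(x')$, and $H_m(H_n(x)) \subseteq H_{mn}(x)$.
		\item For each Borel function $f \ge 0$ we have $\int T_nf \dx\mu = \int f \dx\mu$.
		\item If $A$ is a Borel set, then so is $H_n(A)$, and $\mu(H_n(A)) \le \sigma(n)\mu(A)$.
		\item For almost every $x$ the sets $P_n(x)$, $n \in \bbM$, are pairwise disjoint and $P_n(x)$ has $\psi(n)$ elements.
	\end{enumerate}
\end{proposition}

In particular, $T_n$ defines a contraction on $L^q(X,\mu)$ for each $q \in [1,\infty]$.

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
	Assertion~(a) restates (H1). For the rest we use that the fixed points of a non-trivial isometry of $Y$ form a null set.

	(b) Let $D \subseteq Y$ be a Borel fundamental domain for $\Gamma$ and regard $f$ as a function on $Y$. For almost every $y$, each coset contains exactly one element $g$ with $gy \in D$. Substituting $y' = gy$ and using $M_n^{-1} = M_n$, we obtain
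	\begin{align*}
		\sigma(n)\int_D T_nf \dx y & = \sum_{g \in M_n} \int_Y \one_D(y) \one_D(gy) f(gy) \dx y \\
		& = \int_D f(y') \sum_{g \in M_n} \one_D(g^{-1}y') \dx y' = \sigma(n) \int_D f \dx y'.
	\end{align*}

	(c) By~(a) we have $H_n(A) = \{T_n\one_A \ge 1/\sigma(n)\}$. Now apply~(b) and Markov's inequality.

	(d) If $\Gamma g \ne \Gamma h$ but $\Gamma gy = \Gamma hy$, then $y$ is fixed by one of the countably many non-trivial isometries $h^{-1}\gamma g$ with $\gamma \in \Gamma$. So the claim follows from (H2) and (H3).
\end{proof}

\subsection{Random selection of centres}

The next lemma provides a small set which meets finitely many orbits about as often as a random set would.

\begin{lemma} \label{lem:selection}
	Consider a Hecke system and distinct numbers $m_1, \dots, m_r \in \bbM$. Let $\theta > 0$ satisfy $\theta\psi(m_i) \le 1$ for all $i$, and put $\Lambda := \theta\sum_{i=1}^r \psi(m_i)$. Then there is a Borel set $C \subseteq X$ with $\mu(C) \le 2\theta$ for which the set
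	\begin{align*}
		B := \big\{ x \in X : \; \#\{i : P_{m_i}(x) \cap C \ne \emptyset\} \le \Lambda/4 \big\}
	\end{align*}
	satisfies $\mu(B) \le 3e^{-\Lambda/16}$.
\end{lemma}
\begin{proof}
	For $\delta > 0$ let $X_\delta$ be the set of all $x$ for which $\bigcup_i P_{m_i}(x)$ consists of $\sum_i \psi(m_i)$ points at mutual distance at least $\delta$. Proposition~\ref{prop:basic}(d) shows that $\mu(X_\delta) \to 1$ as $\delta \downarrow 0$. Fix $\delta$ with $\mu(X \setminus X_\delta) \le \frac14 e^{-\Lambda/16}$.

	Partition $X$ into countably many Borel cells of diameter less than $\delta$. Select each cell independently with probability $\theta$, and let $C$ be the union of the selected cells. The expectation of $\mu(C)$ is $\theta$, so $\mu(C) > 2\theta$ has probability at most $1/2$.

	Let $x \in X_\delta$. The points of $\bigcup_i P_{m_i}(x)$ lie in distinct cells. Hence the $r$ events $P_{m_i}(x) \cap C \ne \emptyset$ are independent, and the $i$-th of them has probability
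	\begin{align*}
		1 - (1-\theta)^{\psi(m_i)} \ge 1 - e^{-\theta\psi(m_i)} \ge \tfrac12 \theta\psi(m_i).
	\end{align*}
	By Chernoff's inequality with $a = \Lambda/2$, the probability of $x \in B$ is at most $e^{-\Lambda/16}$. Fubini's theorem now shows that the expectation of $\mu(B)$ is at most $\frac54 e^{-\Lambda/16}$. Therefore $\mu(B) > 3e^{-\Lambda/16}$ has probability at most $5/12$. Since $1/2 + 5/12 < 1$, some choice of $C$ satisfies both inequalities.
\end{proof}

\section{Small sets which contain Hecke orbits} \label{section:divergence}

Here is the general form of Theorem~\ref{thm:intro}.

\begin{theorem} \label{thm:main}
	Consider a Hecke system on $X$, a set $\calN \subseteq \bbM$ with $s(\calN) = \infty$, and a number $\varepsilon > 0$. There is an open set $U \subseteq X$ with $\mu(U) < \varepsilon$ such that every $x \in X$ satisfies $H_n(x) \subseteq U$ for infinitely many $n \in \calN$.
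\end{theorem}

We deduce it from a statement about finitely many indices, which we use again in Section~\ref{section:quantitative}.

\begin{lemma} \label{lem:covering}
	Consider a Hecke system, a non-empty finite set $\calF \subseteq \bbM$ and a number $\eta \in (0,1]$. There are Borel sets $E, B \subseteq X$ with
	\begin{align*}
		\mu(E) \le \eta \qquad \text{and} \qquad \mu(B) \le 3e^{-\eta s(\calF)/64}
	\end{align*}
	such that each $x \in X \setminus B$ satisfies $H_n(x) \subseteq E$ for more than $\eta s(\calF)/16$ indices $n \in \calF$. In particular, there is at least one such index.
\end{lemma}
\begin{proof}
	Put $N := \prod_{n \in \calF} n^2$. The numbers $N/n$, $n \in \calF$, are distinct elements of $\bbM$, and each of them has the same prime divisors as $N$. Consequently,
	\begin{align*}
		\psi(N/n) = \psi(N)/n \qquad (n \in \calF).
	\end{align*}
	We apply Lemma~\ref{lem:selection} to these numbers, with $\theta := \eta/(4\psi(N))$. This is allowed since $\theta\psi(N/n) = \eta/(4n) \le 1$, and we have $\Lambda = \eta s(\calF)/4$. Let $C$ and $B$ be the resulting sets and define $E := H_N(C)$. The bound for $\mu(B)$ is the one in Lemma~\ref{lem:selection}. Proposition~\ref{prop:basic}(c) and~\eqref{eq:sigma-psi} give
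	\begin{align*}
		\mu(E) \le \sigma(N)\mu(C) \le 2\psi(N) \cdot 2\theta = \eta.
	\end{align*}

	Let $x \notin B$. For more than $\Lambda/4 = \eta s(\calF)/16$ indices $n \in \calF$ there is a point $c \in C \cap P_{N/n}(x)$. For each of them Proposition~\ref{prop:basic}(a) yields $x \in H_{N/n}(c)$, and thus
	\begin{align*}
		H_n(x) \subseteq H_n\big(H_{N/n}(c)\big) \subseteq H_N(c) \subseteq E.
	\end{align*}
	This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	We may assume that $\varepsilon \le 1$. Let $k \ge 1$ and put $\eta_k := 2^{-k-2}\varepsilon$. First choose $n_k \in \calN$ with $n_k \ge k$. Since $s(\calN) = \infty$, we can then find a finite set $\calF_k \subseteq \calN \cap [k,\infty)$ such that
	\begin{align*}
		3\sigma(n_k)\, e^{-\eta_k s(\calF_k)/64} \le \eta_k.
	\end{align*}
	Let $E_k$ and $B_k$ be the sets which Lemma~\ref{lem:covering} provides for $\calF_k$ and $\eta_k$, and define $A_k := E_k \cup H_{n_k}(B_k)$. By Proposition~\ref{prop:basic}(c) we have $\mu(A_k) \le 2\eta_k$.

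	Every $x \in X$ satisfies $H_n(x) \subseteq A_k$ for some $n \in \calN$ with $n \ge k$. Indeed, for $x \in B_k$ we take $n = n_k$, and for $x \notin B_k$ the lemma supplies an index $n \in \calF_k$.

	The union of the sets $A_k$ has measure at most $\varepsilon/2$. As $\mu$ is outer regular, this union lies in an open set $U$ with $\mu(U) < \varepsilon$, and $U$ has the required property.
\end{proof}

\begin{corollary} \label{cor:divergence}
	Let $\calN \subseteq \bbN$ satisfy $s(\calN) = \infty$. There is an open subset $U$ of the modular surface such that the sequence $(T_n\one_U(x))_{n \in \calN}$ diverges for almost every $x$.
\end{corollary}
\begin{proof}
	Take $U$ from Theorem~\ref{thm:main} with $\varepsilon = 1/2$. At every point the sequence has the value $1$ infinitely often. By~\eqref{eq:kim-sarnak} it tends to the constant $\mu(U) < 1/2$ in $L^2$, so a subsequence does so almost everywhere.
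\end{proof}

\section{Convergence along sets of primes} \label{section:primes}

We call a Hecke system \emph{Ramanujan} if
\begin{align} \label{eq:ramanujan}
	\Big\lVert T_pf - \int f \dx\mu \Big\rVert_2 \le \frac{2}{\sqrt p} \norm{f}_2
\end{align}
for all $f \in L^2$ and all primes $p \in \bbM$. Lubotzky, Phillips and Sarnak \cite{LPS1986, LPS1987} proved that, in Example~\ref{ex:systems}(c), the operator $(p+1)T_p$ has norm at most $2\sqrt p$ on the functions of mean zero in $L^2(S^2)$ for each prime $p \equiv 1 \bmod 4$. So this system is Ramanujan, and the following theorem holds unconditionally on the sphere.

\begin{theorem} \label{thm:primes}
	Consider a Ramanujan Hecke system, an infinite set $\calP \subseteq \bbM$ of primes, and $q \in [1,\infty]$. Call $\calP$ \emph{good for $L^q$} if, for each $f \in L^q$, we have $T_pf \to \int f \dx\mu$ almost everywhere as $p \to \infty$ in $\calP$.
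	\begin{enumerate}[\upshape (a)]
		\item If $2 \le q \le \infty$, then $\calP$ is good for $L^q$ if and only if $s(\calP) < \infty$.
		\item If $1 \le q < 2$, then $\calP$ is good for $L^q$ if and only if
		\begin{align} \label{eq:counting}
			\sup_{t \ge 1} \; t^{1-q} \; \#\big(\calP \cap (t,2t]\big) < \infty.
		\end{align}
	\end{enumerate}
\end{theorem}

For instance, the sets which are good for $L^1$ are the finite unions of lacunary sets. For $q \ge 2$, higher integrability does not enlarge the class of good sets.

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
	(a) If $s(\calP) = \infty$, then $\calP$ is not good for $L^\infty$ by Theorem~\ref{thm:main}. If $s(\calP) < \infty$ and $f \in L^2$, then~\eqref{eq:ramanujan} shows that $\sum_{p \in \calP} \modulus{T_pf - \int f \dx\mu}^2$ is integrable. So the terms of this series tend to $0$ almost everywhere. \smallskip

	(b) Assume first that~\eqref{eq:counting} holds. We use the truncation argument from the classical proof of the strong law of large numbers. Since $1 \le q < 2$, summing~\eqref{eq:counting} over $t = 1,2,4,\dots$ gives a constant $K$ such that
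	\begin{align*}
		\sum_{p \in \calP, \; p < u} (p+1) \le Ku^q \qquad \text{and} \qquad \sum_{p \in \calP, \; p \ge u} \frac1p \le Ku^{q-2} \qquad (u > 0).
	\end{align*}
	Let $f \in L^q$ and put $f_p := f\one_{\{\modulus{f} \le p\}}$. The functions $T_pf$ and $T_pf_p$ agree outside $H_p(\{\modulus{f} > p\})$. Hence, by Proposition~\ref{prop:basic}(c),
	\begin{align*}
		\sum_{p \in \calP} \mu\{T_pf \ne T_pf_p\} \le \sum_{p \in \calP} (p+1)\,\mu\{\modulus{f} > p\} \le K\norm{f}_q^q.
	\end{align*}
	Moreover, \eqref{eq:ramanujan} gives
	\begin{align*}
		\sum_{p \in \calP} \Big\lVert T_pf_p - \int f_p \dx\mu \Big\rVert_2^2 \le \sum_{p \in \calP} \frac4p \int_{\{\modulus{f} \le p\}} \modulus{f}^2 \dx\mu \le 4K\norm{f}_q^q.
	\end{align*}
	So at almost every point we have $T_pf = T_pf_p$ for all large $p \in \calP$, and also $T_pf_p - \int f_p \dx\mu \to 0$. As $\int f_p \dx\mu \to \int f \dx\mu$, the set $\calP$ is good for $L^q$.

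	Now assume that~\eqref{eq:counting} fails. For each $k \ge 1$ choose $t_k \ge 1$ such that the number $r_k := \#(\calP \cap (t_k,2t_k])$ satisfies
	\begin{align*}
		r_k \ge 32k\,(3k2^k)^q \; t_k^{q-1}.
	\end{align*}
	Then $r_k \ge 48k$, and in particular $t_k \to \infty$. We apply Lemma~\ref{lem:selection} to these $r_k$ primes, with $\theta := 16k/(r_kt_k)$. They satisfy $t_k < \psi(p) \le 3t_k$, so $\theta\psi(p) \le 1$ and $\Lambda \ge 16k$. We obtain sets $C_k$ and $B_k$ with $\mu(B_k) \le 3e^{-k}$, and the function $g_k := 3kt_k\one_{C_k}$ satisfies
	\begin{align*}
		\norm{g_k}_q^q \le (3kt_k)^q \, \frac{32k}{r_kt_k} \le 2^{-kq}.
	\end{align*}
	If $x \notin B_k$, then $H_p(x)$ meets $C_k$ for some $p \in \calP \cap (t_k,2t_k]$, and for this prime $T_pg_k(x) \ge 3kt_k/(p+1) \ge k$. Almost every $x$ belongs to only finitely many of the sets $B_k$. Thus the function $g := \sum_k g_k \in L^q$ satisfies $\limsup_{p \in \calP} T_pg = \infty$ almost everywhere.
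\end{proof}

The two necessity proofs did not use~\eqref{eq:ramanujan}, so they apply to every Hecke system.

\section{Quantitative estimates} \label{section:quantitative}

\subsection{The maximal operator}

For a non-empty finite set $\calF \subseteq \bbM$ let $m_q(\calF)$ be the best constant in the inequality
\begin{align*}
	\big\lVert \max_{n \in \calF} \modulus{T_nf} \big\rVert_q \le m_q(\calF) \norm{f}_q \qquad (f \in L^q).
\end{align*}

\begin{theorem} \label{thm:maximal}
	Every Hecke system satisfies $m_q(\calF) \ge (s(\calF)/256)^{1/q}$ for $1 \le q < \infty$. If the system is Ramanujan, $\calF$ consists of primes and $2 \le q < \infty$, then also $m_q(\calF) \le 1 + 2s(\calF)^{1/q}$.
\end{theorem}

The reciprocals of the primes $p \equiv 1 \bmod 4$ up to $t$ sum to $\frac12\log\log t + O(1)$. On the sphere, the maximal operator over these primes therefore has norm of order $(\log\log t)^{1/q}$ for $2 \le q < \infty$.

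\begin{proof}[Proof of Theorem~\ref{thm:maximal}]
	Constant functions show that $m_q(\calF) \ge 1$, so for the lower bound we may assume that $s(\calF) \ge 256$. Apply Lemma~\ref{lem:covering} with $\eta = 128/s(\calF)$. Then $\max_{n \in \calF} T_n\one_E = 1$ outside a set of measure at most $3e^{-2} < 1/2$. Hence $1/2 \le m_q(\calF)^q \, \eta$, which is the claimed bound.

	For the upper bound consider $S_pf := T_pf - \int f \dx\mu$. The operator $S_p$ has norm at most $2p^{-1/2}$ on $L^2$ and at most $2$ on $L^\infty$. By the Riesz--Thorin theorem its norm on $L^q$ is at most $2p^{-1/q}$. It remains to take $L^q$-norms in the inequality
	\begin{align*}
		\max_{p \in \calF} \modulus{T_pf} \le \Big\lvert \int f \dx\mu \Big\rvert + \Big( \sum_{p \in \calF} \modulus{S_pf}^q \Big)^{1/q},
	\end{align*}
	which holds pointwise.
\end{proof}

\subsection{The number of exceptional indices}

The partial sums of $\sum 1/n$ also determine how often equidistribution can fail at a typical point.

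\begin{theorem} \label{thm:exceptional}
	Consider a Hecke system and a set $\calN \subseteq \bbM$ with $s(\calN) = \infty$. Write $\calN_t := \calN \cap [1,t]$.
	\begin{enumerate}[\upshape (a)]
		\item Let $\varepsilon > 0$, and let $\varphi$ be a positive function with $\varphi(t) = o(s(\calN_t))$ as $t \to \infty$. There is an open set $U$ with $\mu(U) < \varepsilon$ such that, for almost every $x$,
		\begin{align*}
			\limsup_{t \to \infty} \frac{\#\{n \in \calN_t : H_n(x) \subseteq U\}}{\varphi(t)} = \infty.
		\end{align*}
		\item On the sphere, suppose that $\calN$ consists of primes. Then all $f \in L^2$ and $\delta > 0$ satisfy
		\begin{align*}
			\int_{S^2} \#\Big\{p \in \calN_t : \Big\lvert T_pf(x) - \int f \dx\mu \Big\rvert > \delta \Big\} \dx\mu(x) = o(s(\calN_t)) \qquad (t \to \infty).
		\end{align*}
	\end{enumerate}
\end{theorem}
\begin{proof}
	(a) Assume that $\varepsilon \le 1$ and put $\eta_k := 2^{-k-1}\varepsilon$ for $k \ge 1$. Choose $t_k \ge k$ so large that
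	\begin{align*}
		\eta_k s(\calN_{t_k}) \ge \max\{64k, \; 16k\varphi(t_k)\}.
	\end{align*}
	Let $E_k$ and $B_k$ be given by Lemma~\ref{lem:covering} for $\calN_{t_k}$ and $\eta_k$, and let $U \supseteq \bigcup_k E_k$ be open with $\mu(U) < \varepsilon$. For $x \notin B_k$ the quotient in the assertion is at least $k$ at $t = t_k$. Since $\mu(B_k) \le 3e^{-k}$, the claim follows from the Borel--Cantelli lemma. \smallskip

	(b) Let $\rho > 0$ and write $f = g + h$, where $g$ is a finite sum of spherical harmonics and $\norm{h}_2 \le \rho$. The function $g$ lies in a finite dimensional rotation invariant space, so~\eqref{eq:ramanujan} implies that $T_pg \to \int g \dx\mu$ uniformly. Apart from a finite set which does not depend on $x$, each prime counted in the assertion therefore satisfies $\lvert T_ph(x) - \int h \dx\mu \rvert > \delta/2$. By Chebyshev's inequality and~\eqref{eq:ramanujan}, the integral is at most $O(1) + 16\rho^2\delta^{-2} s(\calN_t)$. Since $\rho$ was arbitrary, this proves~(b).
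\end{proof}

\section{Concluding remarks} \label{section:concluding}

\subsection{Functions with a little smoothness}

Along the primes, a counterexample on the sphere has to be very rough. Let $f_\ell$ denote the component of $f \in L^2(S^2)$ in the spherical harmonics of degree $\ell$. A standard splitting of the spectrum gives the following result.

\begin{proposition} \label{prop:smooth}
	If $\sum_\ell \norm{f_\ell}_2^2 \log\log(\ell+3) < \infty$, then $T_pf \to \int f \dx\mu$ almost everywhere along all primes $p \equiv 1 \bmod 4$.
\end{proposition}
\begin{proof}
	We may assume that $f$ has mean zero. Put $g_p := \sum_{\ell \le p^{1/4}} f_\ell$. The harmonics of degree at most $L$ span a rotation invariant space of dimension $(L+1)^2$, so each $u$ in this space satisfies $\norm{u}_\infty \le (L+1)\norm{u}_2$. Together with~\eqref{eq:ramanujan} this yields $\norm{T_pg_p}_\infty \le 4p^{-1/4}\norm{f}_2 \to 0$. For the remaining part we have
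	\begin{align*}
		\sum_p \norm{T_p(f-g_p)}_2^2 \le 4\sum_\ell \norm{f_\ell}_2^2 \sum_{p < \ell^4} \frac1p < \infty
	\end{align*}
	by Mertens' theorem. Hence $T_p(f-g_p) \to 0$ almost everywhere.
\end{proof}

We do not know whether the weight $\log\log\ell$ is optimal.

\subsection{The converse on the modular surface}

All our divergence results are unconditional. On the modular surface their sharpness is not, because~\eqref{eq:ramanujan} is only known there under the Ramanujan--Petersson conjecture for Maass forms. Unconditionally, \eqref{eq:kim-sarnak} shows that a set of primes is good for $L^2$ if $\sum p^{-25/32} < \infty$.

For general sets of integers a gap remains even under the conjecture. It gives convergence for all $f \in L^2$ if $\sum_{n \in \calN} \tau(n)^2/n < \infty$, while Corollary~\ref{cor:divergence} gives divergence if $\sum_{n \in \calN} 1/n = \infty$. These conditions are complementary when $\tau$ is bounded on $\calN$. We leave the remaining cases open.

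\appendix

\section{The axioms in the examples} \label{section:appendix}

The facts below are classical; we record them in the form required by Definition~\ref{def:system}.

\begin{proposition}
	The families in Examples~\ref{ex:systems} are Hecke systems.
\end{proposition}
\begin{proof}
	Invariance under $\Gamma$ is clear in each case.

	In Examples~(a) and~(b), property (H1) holds because the determinant is multiplicative and the adjugate of an integer $2 \times 2$ matrix is an integer matrix with the same determinant. By the Hermite normal form, the matrices $\left(\begin{smallmatrix} a & b \\ 0 & d \end{smallmatrix}\right)$ with $ad = n$ and $0 \le b < d$ represent the cosets in $M_n$. So there are $\sigma(n)$ of them.

	In Example~(c), a representation of $n \equiv 1 \bmod 4$ as a sum of four squares has exactly one odd term. So the quaternions which occur are those of norm $n$ that are congruent to $1$ modulo $2$. This congruence is preserved by products and by conjugation, which gives (H1). By Jacobi's four square theorem there are $8\sigma(n)/4$ such quaternions. Two of them define the same rotation exactly when they agree up to sign, so $M_n$ has $\sigma(n)$ elements.

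	In all cases call a matrix or quaternion \emph{primitive} if its entries have no common factor. Each of the matrices or quaternions that define $M_n$ is, in a unique way, $d$ times a primitive one that defines an element of $P_{n/d^2}$, where $d \ge 1$ and $d^2 \mid n$. Two primitive integer vectors which are real multiples of each other agree up to sign. This proves (H3), and it shows that $M_n$ is the disjoint union of the sets $P_{n/d^2}$. Comparing with the identity in~\eqref{eq:sigma-psi}, we see by induction on $n$ that $P_n$ consists of $\psi(n)$ cosets. This completes the proof of (H2).
\end{proof}

\end{document}
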